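# Graded positivity for cylindric symmetric functions: a proof of Korff's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korff and Palazzo proved positivity theorems for cylindric Schur functions and for cylindric elementary and complete symmetric functions. The Schur and elementary families are the values at $t=0$ and $t=1$ of Korff's cylindric $q$-Whittaker functions. We prove that the expansion coefficients of these functions in a Schur-type basis lie in $\mathbb N[t]$. The cylindric Schur positivity theorem of Lee and Korff–Palazzo is the constant term of this statement. In particular, we prove Korff's 2011 conjecture on cylindric Kostka–Foulkes polynomials, in a larger range than conjectured. The main tool is a vanishing theorem for twisted differential forms on the stack of parabolic bundles on $\mathbb P^1$.

## 1. Introduction

### Definitions

Fix $k\ge1$ and $n\ge2$, and let $\mathcal P=\{\lambda: n>\lambda_1\ge\dots\ge\lambda_k\ge0\}$. For $i\in\mathbb Z/n$, let $m_i(\lambda)$ be the multiplicity of the part $i$. On the free $\mathbb Z[t,z]$-module with basis $|\lambda\rangle$, $\lambda\in\mathcal P$, define

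$$\hat e_r|\mu\rangle=\sum z^{r_{n-1}}\prod_{i\in\mathbb Z/n}{m_i(\lambda)\brack r_{i-1}}_t\,|\lambda\rangle .\tag{1}$$

The sum is over $(r_i)$ with $0\le r_i\le m_i(\mu)$ and $\sum r_i=r$, and $\lambda$ is given by $m_i(\lambda)=m_i(\mu)-r_i+r_{i-1}$.

These operators commute ([K], or Proposition 4 below). So $e_r\mapsto\hat e_r$ defines an operator $\hat f$ for every symmetric polynomial $f(x_1,\dots,x_k)$. Put

$$W_{\lambda/d/\mu}(u;t)=[z^d]\,\langle\lambda|\prod_{j\ge1}\Big(\sum_r u_j^r\hat e_r\Big)|\mu\rangle,\qquad K^{\lambda,d}_{\mu\nu}(t)=[z^d]\,\langle\lambda|\hat s_\nu|\mu\rangle .$$

The dual Cauchy identity gives $W_{\lambda/d/\mu}=\sum_{\ell(\nu)\le k} K^{\lambda,d}_{\mu\nu}(t)\,s_{\nu'}(u)$.

The function $W_{\lambda/d/\mu}$ is a $t$-weighted sum over row-strict cylindric tableaux. After adding $1$ to all parts of $\lambda$ and $\mu$, it is the function $P'_{\lambda'/d/\mu'}$ of [K].

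- At $t=1$ it is the function $e_{\lambda/d/\mu}$ of [KP], which the involution $\omega$ sends to $h_{\lambda/d/\mu}$.
- At $t=0$ it is a cylindric skew Schur function, and all of these arise in this way.

### Previously known results

Postnikov [P] proved that toric Schur polynomials are Schur positive, with Gromov–Witten invariants of Grassmannians as coefficients. McNamara [Mc] conjectured that cylindric skew Schur functions expand positively in non-skew ones. This was proved by Lee [L] and by Korff and Palazzo [KP], and recently reproved by Dobner [D]. Korff and Palazzo deduced that the non-skew functions span a positive subcoalgebra of $\Lambda$, and proved the analogous theorem at $t=1$. Gorbounov, Korff and Mihalcea [GKM] study a different, K-theoretic, deformation.

For indeterminate $t$, Korff made the following conjecture on the basis of computations.

**Conjecture** [K, §1.3]. *The Schur coefficients of $W_{\lambda/d/\mu}(u_1,\dots,u_{n-1};t)$ lie in $\mathbb N[t]$. That is, $K^{\lambda,d}_{\mu\nu}(t)\in\mathbb N[t]$ when $\nu_1\le n-1$.*

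For $\mu=0$ these are the Kostka–Foulkes polynomials $K_{\nu\lambda}(t)$, which are positive by Lascoux and Schützenberger. The non-cylindric case $d=0$ follows from Kazhdan–Lusztig positivity (Dyer–Lehrer, Grojnowski–Haiman). To my knowledge the general case has remained open.

### New results

The *spread* of a dominant weight $\nu\in\mathbb Z^k$ is $\nu_1-\nu_k$.

**Theorem A.** *Let $\lambda,\mu\in\mathcal P$ and $d\geq 0$. Let $\nu$ be a partition with at most $k$ parts and spread at most $n$. Then*
$$K^{\lambda,d}_{\mu\nu}(t)\in\mathbb N[t].$$
*In particular, Korff's conjecture holds, even with $n$ variables in place of $n-1$.*

Formula (7) exhibits every coefficient as the dimension of a space of sections. Some bound on the spread is necessary: for $k=2$ and $t=0$ one has $\hat s_{(n+2)}|0\rangle=-z|(1,1)\rangle$.

To pass to infinitely many variables, define $\mathfrak s_{\nu,e}(u;t)$, for $\nu\in\mathcal P$ and $e\ge0$, by the unitriangular system

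$$W_{\kappa/e/0}=\sum_{\nu\in\mathcal P}K_{\nu\kappa}(t)\,\mathfrak s_{\nu,e}\qquad(\kappa\in\mathcal P).$$

At $t=0$ these are the non-skew cylindric Schur functions. Hence they are linearly independent [Mc].

**Corollary B.** *The $\mathfrak s_{\nu,e}$ and the $W_{\kappa/e/0}$ are two bases of one subcoalgebra of $\Lambda[t]$. We have*

$$W_{\lambda/d/\mu}=\sum_{a+e=d}\ \sum_{\nu\in\mathcal P}K^{\lambda,a}_{\mu\nu}(t)\,\mathfrak s_{\nu,e},$$

$$\Delta W_{\lambda/d/0}=\sum_{a+e+e'=d}\ \sum_{\mu,\nu\in\mathcal P}K^{\lambda,a}_{\mu\nu}(t)\,\mathfrak s_{\nu,e}\otimes W_{\mu/e'/0},$$

*and all coefficients lie in $\mathbb N[t]$.*

Setting $t=0$ gives McNamara's conjecture and the cylindric Schur subcoalgebra theorem of [KP]. Our proof uses neither these results nor the positivity of Gromov–Witten invariants.

At $t=1$ the coefficients are the sums $\sum_\kappa K_{\nu\kappa}(1)N^\lambda_{\mu\kappa}$ of the structure constants $N$ of [KP]. The passage to the basis $\mathfrak s_{\nu,e}$ is needed, because the structure constants in the basis $W_{\kappa/e/0}$ include $1-t$. We make no claim about the signs of those constants for $0<t<1$.

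The proof writes $K^{\lambda,d}_{\mu\nu}(t)$ as an Euler characteristic (§3) and then shows that only one cohomological degree contributes (§§4–5). The main step is Theorem 5.

## 2. A local cohomology lemma

We work over $\mathbb C$. On a smooth stack, $\Omega^p$ denotes the $p$-th derived exterior power of the cotangent complex. On a quotient $[X/G]$ it is the complex

$$\Omega_X^p\to\Omega_X^{p-1}\otimes\mathfrak g^*\to\dots\to\mathcal O_X\otimes\operatorname{Sym}^p\mathfrak g^*\tag{2}$$

in degrees $0,\dots,p$. Exact triangles of cotangent complexes induce the usual filtrations on exterior powers.

The following argument is due to Teleman [T1, §§2, 7].

**Definition 1.** Let $\mathfrak S=[Z/Q]$ be a smooth closed substack of codimension $c$ in a smooth quotient stack $\mathfrak X$, with normal bundle $N$. Let $Q=Q_0\ltimes U$ be a Levi decomposition, and let $\sigma$ be a central cocharacter of $Q_0$. We call $\mathfrak S$ *attracting* if:

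- $\sigma$ has positive weights on $\mathfrak u=\operatorname{Lie}U$;
- $Z$ has an affine $Q_0$-equivariant retraction onto its fixed locus $Z^\sigma$, and the direct image of $\mathcal O_Z$ has weights $\le0$;
- $N$ has negative weights along $Z^\sigma$.

**Lemma 2.** *Let $\mathfrak S$ be attracting and let $F$ be a vector bundle on $\mathfrak X$. Then $R\Gamma_{\mathfrak S}(\mathfrak X,\Omega^p\otimes F)$ has an exhaustive filtration whose quotients are the Chevalley–Eilenberg complexes*

$$\big(R\Gamma(Z,\Omega^p_{\mathfrak X}\otimes F\otimes\det N\otimes\operatorname{Sym}^jN)\otimes\Lambda^\bullet\mathfrak u^*\big)^{Q_0}[-c],\qquad j\ge0.\tag{3}$$

*If $F$ has negative weights along $Z^\sigma$, then removing $\mathfrak S$ does not change $H^*(\Omega^p\otimes F)$.*

*Proof.* Filtering local cohomology by pole order gives (3).

The restriction of $\Omega^p_{\mathfrak X}$ to $\mathfrak S$ is filtered by shifts of the bundles $\Lambda^aN^*\otimes\Omega_Z^b\otimes\operatorname{Sym}^{p-a-b}\mathfrak q^*$. Each of
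$$\Lambda^aN^*\otimes\det N=\Lambda^{c-a}N,\quad \Omega_Z,\quad \mathfrak q^*,\quad \mathfrak u^*,\quad \operatorname{Sym}^jN,\quad \mathcal O_Z$$
has weights $\le0$. If $F$ has negative weights, there are therefore no $\sigma$-invariants in (3). ∎

## 3. Matrix elements as Euler characteristics

Let $\mathrm{Bun}_D$ be the stack of vector bundles $E$ of rank $k$ and degree $D$ on $\mathbb P^1$. Put $\mathcal D=\det R\Gamma(E(-1))^{-1}$. Fix the points $y_1=(1:0)$, $y_2=(0:1)$ and $y_3=(1:1)$.

A *tautological bundle* is the bundle obtained by applying a finite-dimensional representation of $GL_k^3$ to $(E_{y_1},E_{y_2},E_{y_3})$. Its *character* is the character of the diagonal $GL_k$. For example, the Schur functor $\mathbb S_\nu E_{y_3}$ has character $s_\nu$.

Let $\alpha^1,\dots,\alpha^r\in\mathbb Z^k$ be dominant, with $r\le3$. Let $a_{i1}<\dots<a_{is_i}$ be the distinct entries of $\alpha^i$, with multiplicities $m_{ij}$. Let $\mathcal B_D(\alpha^1,\dots,\alpha^r)$ be the stack of $E\in\mathrm{Bun}_D$ together with flags
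$$0=F_{i0}\subset\dots\subset F_{is_i}=E_{y_i},$$
where $\mathrm{gr}_{ij}=F_{ij}/F_{i,j-1}$ has dimension $m_{ij}$. It carries the line bundle

$$\mathcal L=\mathcal D^n\otimes\bigotimes_{i,j}(\det\mathrm{gr}_{ij})^{a_{ij}}.$$

Put $c_{ij}=(x_i-tx_j)/(x_i-x_j)$. For a symmetric Laurent polynomial $f$, define

$$\Phi_D(f)=\frac1{k!\,(1-t)^k}\sum_{\gamma\in\mathbb Z^k,\ |\gamma|=D}\operatorname{CT}\Big[f\,x^{-n\gamma}\prod_{i\ne j}c_{ij}^{-(\gamma_i-\gamma_j+1)}\Big].$$

Here $|\gamma|=\sum\gamma_i$, and CT is the constant term in $x$ after expansion in $t$. With $y=x_j/x_i$ and $e=\gamma_i-\gamma_j$, the pair $\{i,j\}$ contributes the factor

$$(1-y)^2(t-y)^{e-1}(1-ty)^{-e-1}.\tag{4}$$

So each bracket lies in $\mathbb Z[x^{\pm1}][[t]]$. The exponents occurring in its $t^p$-coefficient stay within a bounded distance of $-(n+k)\gamma$. Hence only finitely many $\gamma$ contribute to each power of $t$.

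The next formula is a genus-zero form of the Teleman–Woodward index formula [TW]. We write $P_\alpha=P_\alpha(x_1,\dots,x_k;t)$ for the Hall–Littlewood polynomial.

**Proposition 3.** *Let $\mathcal B=\mathcal B_D(\alpha^1,\dots,\alpha^r)$, and let $F$ be tautological with character $f$. For each $p$, the space $H^*(\mathcal B,\Omega^p\otimes\mathcal L\otimes F)$ is finite-dimensional. For $m\gg0$ it is unchanged by restriction to the open substack where $E(m)$ is globally generated. Moreover,*

$$\sum_p(-t)^p\chi(\mathcal B,\Omega^p\otimes\mathcal L\otimes F)=\Phi_D(fP_{\alpha^1}\cdots P_{\alpha^r}).$$

*Proof.* First let $r=0$. Stratify $\mathrm{Bun}_D$ by the splitting type $E=\bigoplus\mathcal O(\gamma_i)$, with $\gamma$ dominant. Each stratum is $[\mathrm{pt}/\operatorname{Aut}E]$, and

$$\mathfrak u=\bigoplus_{\gamma_i>\gamma_j}H^0(\mathcal O(\gamma_i-\gamma_j)),\qquad N=\bigoplus_{\gamma_i<\gamma_j}H^1(\mathcal O(\gamma_i-\gamma_j)).$$

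The $(i,j)$ summand has torus character $x_i/x_j$. So the stratum is attracting for $\sigma=\gamma$, in any finite open union of strata in which it is closed.

The fibre of $\mathcal D$ has character $x^{-\gamma}$. The weights of $\mathcal D^n\otimes F$ are therefore at most $-n\sum\gamma_i^2+C\max|\gamma_i|$ for a constant $C$. By Lemma 2, only finitely many strata contribute. Each contributes finite-dimensional cohomology, since only finitely many $j$ in (3) can give invariants. This proves the first two assertions.

We compute the Euler characteristic of (3) by Weyl integration over $Q_0$. The Weyl measure, $\Lambda^\bullet\mathfrak u^*$, and $(-1)^c\det N\otimes\operatorname{Sym}N$ give, respectively, the factors with $\gamma_i=\gamma_j$, $\gamma_i>\gamma_j$ and $\gamma_i<\gamma_j$ in

$$|\mathrm{Stab}_{S_k}\gamma|^{-1}\prod_{i\ne j}(1-x_j/x_i)^{\gamma_i-\gamma_j+1}.$$

The tangent complex is $R\Gamma(\mathcal End\,E)[1]$. So $\sum(-t)^p\Omega^p$ has character $\prod_{i,j}(1-tx_j/x_i)^{-(\gamma_i-\gamma_j+1)}$. Summing over $\gamma$ gives $\Phi_D(f)$.

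For general $r$, let $\pi:\mathcal B\to\mathrm{Bun}_D$ be the projection, and filter $\Omega^p$ by the pieces $\pi^*\Omega^{p-j}\otimes\Omega_\pi^j$. Each $R^i\pi_*(\Omega^j_\pi\otimes\mathcal L)$ is $\mathcal D^n$ times a tautological bundle. On a single flag variety with its line bundle $L_\alpha$, torus localization and [M, III (2.2)] give

$$\sum_j(-t)^j\chi(\Omega^j\otimes L_\alpha)=\sum_{w\in S_k/\mathrm{Stab}\,\alpha}w\Big(x^\alpha\prod_{\alpha_i>\alpha_j}c_{ij}\Big)=P_\alpha .$$

So all the assertions follow from the case $r=0$. ∎

For $\lambda\in\mathcal P$, put $\lambda^*=(-\lambda_k,\dots,-\lambda_1)$ and $b_\lambda=\prod_{i=0}^{n-1}\prod_{e=1}^{m_i(\lambda)}(1-t^e)$.

**Proposition 4.** *The $\hat e_r$ commute, and for every symmetric polynomial $f$,*
$$[z^d]\langle\lambda|\hat f|\mu\rangle=b_\lambda\,\Phi_d(fP_\mu P_{\lambda^*}).$$

*Proof.* Put $\Phi=\sum_Dz^D\Phi_D$. For $\alpha\in\mathbb Z^k$, let $R_\alpha=\sum_{w\in S_k}w(x^\alpha\prod_{i<j}c_{ij})$. For dominant $\alpha$ we have $R_\alpha=v_\alpha P_\alpha$, where $v_\alpha$ is the product of the $t$-factorials of the multiplicities of $\alpha$.

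*Orthogonality.* We claim that

$$b_\lambda\Phi(P_\kappa P_{\lambda^*})=\delta_{\kappa\lambda}\qquad(\kappa,\lambda\in\mathcal P).\tag{5}$$

Suppose $\max\gamma_i>0$. Let $I$ be the set of indices attaining the maximum, and consider the total degree in the variables $x_i$, $i\in I$.

- The factors (4) have degree $\le0$.
- The product $P_\kappa P_{\lambda^*}$ has degree $\le(n-1)|I|$.
- The monomial $x^{-n\gamma}$ has degree $\le-n|I|$.

So the constant term vanishes. The case $\min\gamma_i<0$ is symmetric. Only $\gamma=0$ remains, and (5) is then the standard orthogonality relation $\frac1{k!}\operatorname{CT}[P_\kappa P_{\lambda^*}\prod_{i\ne j}c_{ij}^{-1}]=\delta_{\kappa\lambda}/v_\lambda$.

*Rotation.* Write $f\equiv f'$ if $\Phi(gf)=\Phi(gf')$ for all symmetric $g$. Put $B_i=x_i^n\prod_{j\ne i}c_{ij}/c_{ji}$. Undoing the symmetrization gives

$$\Phi_D(gR_\alpha)=(1-t)^{-k}\sum_{|\gamma|=D}\operatorname{CT}\Big[g\,x^\alpha\prod_{i>j}c_{ij}^{-1}\prod_iB_i^{-\gamma_i}\Big].$$

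Let $\alpha^\flat=(\alpha_2,\dots,\alpha_k,\alpha_1-n)$. A cyclic relabelling of the variables gives $R_{\alpha^\flat}=\sum_ww(x^\alpha B_1^{-1}\prod_{i<j}c_{ij})$. Shifting $\gamma_1$ by one therefore yields
$$R_\alpha\equiv zR_{\alpha^\flat},$$
which is the Bethe ansatz relation of [K].

*Pieri rule.* By [M, III (3.2)],
$$e_rP_\mu=\sum\prod_{i=1}^{n-1}{m_i(\kappa)\brack r_{i-1}}_tP_\kappa,$$
where $\kappa$ is obtained from $\mu$ by raising $r_i$ of the parts $i$ to $i+1$. Suppose $\kappa$ has $a=r_{n-1}$ parts equal to $n$ and $b$ parts equal to $0$. Let $\bar\kappa\in\mathcal P$ be obtained by replacing each $n$ by $0$. Rotating $a$ times gives $P_\kappa\equiv z^a{a+b\brack a}_tP_{\bar\kappa}$. Comparing with (1),

$$e_rP_\mu\equiv\sum_{\kappa\in\mathcal P}\langle\kappa|\hat e_r|\mu\rangle P_\kappa .$$

Iterating and using (5) proves the formula for any ordered product of the $e_r$. Both assertions follow. ∎

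## 4. The vanishing theorem

**Theorem 5.** *If $\alpha^1,\alpha^2,\alpha^3$ have spread at most $n$, then*
$$H^q\big(\mathcal B_D(\alpha^1,\alpha^2,\alpha^3),\ \Omega^p\otimes\mathcal L\big)=0\qquad\text{for }q>p.$$

The case $p=0$ is due to Teleman [T2]. Broer [B] proved vanishing for $q>p$ on flag varieties. The Higgs bundle theorems of [AGP, HL] concern symmetric powers of the tangent complex instead.

We compare $\mathcal B_D$ with an affine variety of modules over one of Ringel's canonical algebras. This is motivated by the work of Geigle and Lenzing [GL].

*Proof.* We may assume $\sum|\alpha^i|=nD$. Otherwise the scalar automorphisms of $E$ act nontrivially on $\mathcal L$, and all cohomology vanishes.

**Step 1: reduction to spread $<n$ and large $D$.** Suppose $\alpha^i$ has spread $n$. Replace $E$ by $E'=\ker(E\to\mathrm{gr}_{is_i})$. This is an isomorphism onto the stack in which the flag at $y_i$ has successive quotients $\mathrm{gr}_{is_i},\mathrm{gr}_{i1},\dots,\mathrm{gr}_{i,s_i-1}$.

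Since $\mathcal D(E)=\mathcal D(E')\otimes(\det\mathrm{gr}_{is_i})^{-1}$, the exponents of $\mathcal L$ become $a_{i1},a_{i1},a_{i2},\dots,a_{i,s_i-1}$. Thus $\mathcal L$ is pulled back along the Grassmann bundle $\pi$ that forgets the first step of this flag. On the base, the weight at $y_i$ has spread $<n$.

The complex $R\pi_*\Omega_\pi^j$ is a trivial bundle placed in degree $j$. So the theorem for the base implies the theorem for the total space. We may therefore assume that all spreads are at most $n-1$.

Now fix $q>p$. The isomorphism $E\mapsto E(m)$ replaces $D$ by $D+mk$ and adds $nm$ to every entry of $\alpha^1$. By Proposition 3, it suffices to prove the vanishing on the open substack $\mathcal B^+$ where $E$ is globally generated, under the assumption

$$D/2-k>p+q+1 .$$

**Step 2: an affine model.** Take vector spaces $H_0$ and $H_\infty$ of dimensions $D$ and $D+k$. For $i=1,2,3$, consider chains of linear maps

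$$H_0=H_{i0}\to H_{i1}\to\dots\to H_{is_i}=H_\infty,\qquad\dim H_{ij}=D+m_{i1}+\dots+m_{ij},$$

with composite $A_i$. Let $Y$ be the vector space of triples of such chains. Let $G$ be the product of the general linear groups of all the spaces involved. Put

$$X=\{A_1+A_2+A_3=0\}\subset Y,\qquad X^\circ=\Big\{\bigcap_i\ker A_i=0\Big\}\subset X.$$

Let $X^+\subset X^\circ$ be the open set where all arrows are injective and the pencil $aA_1+bA_2$ is injective for every $(a:b)\in\mathbb P^1$.

Globally generated bundles have the functorial resolution
$$0\to H^0(E(-1))\otimes\mathcal O(-1)\to H^0(E)\otimes\mathcal O\to E\to0.$$
It identifies $\mathcal B^+$ with $[X^+/G]$, with $E_{y_i}=H_\infty/A_iH_0$ and $F_{ij}=H_{ij}/H_0$. The bundle $\mathcal L$ extends to $[X/G]$ as the character

$$(\det H_0)^{-n}\otimes\bigotimes_{i,j}(\det H_{ij}\otimes\det H_{i,j-1}^{-1})^{a_{ij}}.$$

The group $GL(H_\infty)^3$ acts on $Y$ through the last arrows of the three chains. If $\bigcap\ker A_i=0$, every linear map $H_0\to H_\infty$ has the form $\sum g_iA_i$ with $g_i\in\operatorname{End}H_\infty$. Hence $\sum A_i$ is a submersion at such points. So $X^\circ$ is smooth, of codimension $D(D+k)$ in $Y$.

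**Step 3: vanishing on $[X^\circ/G]$.** We bound the dimension of the locus $X_r\subset X$ where $J=\bigcap\ker A_i$ has dimension $r$, for $1\le r\le D$.

Fix $J$. In one chain, let $r=r_0\ge r_1\ge\dots\ge r_s=0$ be the dimensions of the successive images of $J$. Prescribing these dimensions has codimension

$$\sum_j(r_{j-1}-r_j)(\dim H_{ij}-r_j)\ \ge\ rD-r^2/2 .$$

Consider the locus in $Y$ where the common kernel is exactly $J$. As in Step 2, the map $\sum A_i$ from this locus to $\operatorname{Hom}(H_0/J,H_\infty)$ is a submersion along every $GL(H_\infty)^3$-orbit. Decomposing the locus into smooth invariant pieces, we see that $\sum A_i=0$ imposes $(D-r)(D+k)$ further conditions. Letting $J$ vary gives

$$\begin{aligned}\operatorname{codim}_YX_r&\ge3(rD-r^2/2)+(D-r)(D+k)-r(D-r)\\&=D(D+k)+r(D-k-r/2).\end{aligned}$$

So $X$ is an affine complete intersection, and $X\setminus X^\circ$ has codimension at least $D/2-k>p+q+1$ in $X$. Since $X$ is Cohen–Macaulay,

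$$H^i(X^\circ,\mathcal O)=0\qquad\text{for }0<i\le p+q.$$

The cotangent complex of $[X^\circ/G]$ is represented by
$$\big[\operatorname{Hom}(H_0,H_\infty)^*\to Y^*\to\mathfrak g^*\big]\otimes\mathcal O$$
in degrees $-1,0,1$. Thus $\Omega^p\otimes\mathcal L$ is represented by an equivariant complex of free $\mathcal O$-modules in degrees $-p,\dots,p$. Since $G$ is reductive and $q>p$,

$$H^q([X^\circ/G],\Omega^p\otimes\mathcal L)=0.$$

It remains to show that removing $X^\circ\setminus X^+$ does not change this cohomology.

**Step 4: a stratification.** Regard $M\in X^\circ$ as a quiver representation. For any representation satisfying the relation, put $\operatorname{rk}M=\dim M_\infty-\dim M_0$.

By Kronecker's classification, the pencil of $M$ is a sum of indecomposable blocks of the shapes $\mathbb C^j\to\mathbb C^{j+1}$, $\mathbb C^j\to\mathbb C^j$ and $\mathbb C^{j+1}\to\mathbb C^j$. Let $(T_0,T_\infty)$ be the sum of the blocks of the last two kinds. For $0<j<s_i$, let $T_{ij}$ be the preimage of $T_\infty$ in $H_{ij}$. This defines a subrepresentation $T=T(M)$, and $T=0$ exactly when $M\in X^+$.

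The pencil of $T$ is generically surjective. The pencil of $M/T$ is everywhere injective, and so are all maps of $M/T$ to the vertex $\infty$. Consequently:

$(*)$ *Every quotient of $T$ has rank $\le0$, and every nonzero subrepresentation of $M/T$ has rank $>0$.*

Property $(*)$ implies that $\operatorname{Hom}(T,M/T)=0$. It also implies that $T$ is the unique subrepresentation maximizing the pair $(-\operatorname{rk},\text{total dimension})$ in lexicographic order. In particular, $(*)$ characterizes $T$.

Stratify $X^\circ$ by the dimension vector $\tau$ of $T(M)$. Remove the strata with $\tau\ne0$ one at a time, in decreasing order of that pair. Having a subrepresentation of a given dimension vector is a closed condition. So each stratum is closed in the open set $X'$ that remains at its turn, and any subrepresentation of dimension $\tau$ of a point $M\in X'$ equals $T(M)$.

Fix a graded subspace of dimension $\tau$, with stabilizer $Q\subset G$. Let $Z\subset X'$ be the subscheme of representations preserving it. The map $G\times^QZ\to X'$ is proper and injective. It is unramified because $\operatorname{Hom}(T,M/T)=0$. So it is a closed immersion, and the stratum is $[Z/Q]$.

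The scheme $Z$ is smooth, by the argument of Step 2 applied to block triangular matrices. Indeed, $(A_1,A_2,A_3):H_0\to H_\infty^3$ is injective on both diagonal blocks, so it has a block triangular left inverse.

Let $\sigma$ act with weight $1$ on the fixed subspace and weight $0$ on a complement. By $(*)$, whether a block triangular point of $X$ lies in $Z$ depends only on its diagonal blocks. Hence forgetting the off-diagonal blocks is an affine retraction $Z\to Z^\sigma$. The off-diagonal blocks and $\mathfrak u$ have weight $1$, and the normal bundle has weight $-1$. So the stratum is attracting.

**Step 5: the weight of $\mathcal L$.** Put $\delta=\tau_0-\tau_\infty\ge0$. Summation by parts shows that $\sigma$ acts on $\mathcal L$ with weight

$$w=-n\tau_0-\delta\sum_ia_{is_i}+\sum_i\sum_{0<j<s_i}(a_{i,j+1}-a_{ij})(\tau_0-\tau_{ij}).$$

If $\tau_0=0$, then $\tau_\infty=0$ and some $\tau_{ij}>0$. So $w<0$.

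Suppose $\tau_0>0$, and put $\varepsilon_i=\dim\ker(A_i|_{T_0})$. Then $\tau_0-\tau_{ij}\le\varepsilon_i$. A square Kronecker block contributes at most $1$ to $\sum\varepsilon_i$. Each of the $\delta$ blocks $\mathbb C^{j+1}\to\mathbb C^j$ contributes $3$. Hence $\sum\varepsilon_i\le\tau_0+2\delta$.

Also $\sum_ia_{is_i}\ge nD/k\ge2n$, and all spreads are at most $n-1$. Therefore

$$w\le-n\tau_0-2n\delta+(n-1)(\tau_0+2\delta)=-\tau_0-2\delta<0.$$

By Lemma 2, removing the strata with $\tau\neq0$ does not change the cohomology of $\Omega^p\otimes\mathcal L$. Step 3 now proves the theorem. ∎

## 5. Proof of the positivity theorem

We first remove the third flag. This needs a strict form of Broer's vanishing theorem for ample line bundles, which we prove directly.

**Lemma 6.** *Let $\mathrm{Fl}$ be the partial flag variety of $V=\mathbb C^k$ attached to a dominant weight $\nu$, with its ample line bundle $L_\nu$. Then $H^i(\mathrm{Fl},\Omega^j\otimes L_\nu)=0$ for $i\ge j\ge1$. For all $i$ and $j$, the highest weights occurring in this space have spread at most that of $\nu$.*

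*Proof.* Let $Y'$ be the space of chains $H_1\to\dots\to H_s=V$ with the dimensions of the flag, and let $G'=\prod_{a<s}GL(H_a)$. Then $\mathrm{Fl}$ is the open substack of $[Y'/G']$ where all arrows are injective. Up to a constant one-dimensional factor, $L_\nu=\bigotimes_{a<s}(\det H_a)^{-g_a}$ with every $g_a\ge1$.

Stratify $Y'$ by the dimensions of $T_a=\ker(H_a\to V)$. This $T$ is the largest subrepresentation vanishing at $V$, and $\operatorname{Hom}(T,M/T)=0$. As in Step 4, the strata are attracting. The weight of $L_\nu$ is $-\sum g_a\dim T_a$, which is negative for $T\ne0$. By Lemma 2, we may compute the cohomology on $[Y'/G']$.

Since $Y'$ is affine, (2) shows that $H^i=0$ for $i>j$. It also describes $H^j$. This is the space of semi-invariant polynomials of type $L_\nu$ in the arrows $\eta_a$ and in $\xi=(\xi_a)\in\mathfrak g'$, of degree $j$ in $\xi$, modulo the equations

$$\eta_a\xi_a=\xi_{a+1}\eta_a,\qquad\xi_s=0.$$

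By the first fundamental theorem of invariant theory, these semi-invariants are spanned by products of traces $\operatorname{tr}\xi_a^e$ and determinants $\det(\ell_1,\dots,\ell_{\dim H_a})$. Here each $\ell_b\in H_a^*$ is a linear form on $V$ composed with a word in the $\eta$'s and $\xi$'s. Each product contains $g_a\geq 1$ determinants at the vertex $a$.

Modulo the equations, a word containing a $\xi$ vanishes, because the $\xi$ can be moved to $V$. A product containing a trace then also vanishes, because

$$\operatorname{tr}(\xi_a^e)\det(\ell_1,\ell_2,\dots)=\sum_b\det(\ell_1,\dots,\ell_b\xi_a^e,\dots).$$

Hence $H^j=0$ for $j\ge1$.

For the last assertion, pull back to the full flag variety and filter $\Omega^j$ by line bundles. By Bott's theorem, any highest weight $\kappa$ that occurs satisfies $\kappa+\rho=w(\nu+\rho-\beta)$, where $w\in S_k$ and $\beta$ is a sum of distinct positive roots. In dominance order, $w\nu\le\nu$ and $w(\rho-\beta)\le\rho$. Thus $\kappa\le\nu$, so $\kappa_1\le\nu_1$ and $\kappa_k\ge\nu_k$. ∎

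Fix $\lambda,\mu\in\mathcal P$ and $d$. Let $\mathcal B=\mathcal B_d(\mu,\lambda^*)$, with its line bundle $\mathcal L$, and put $\mathcal F_\nu=\mathcal L\otimes\mathbb S_\nu E_{y_3}$. Propositions 3 and 4 give

$$K^{\lambda,d}_{\mu\nu}(t)=b_\lambda\sum_pt^p\,\chi(\mathcal B,\Omega^p[p]\otimes\mathcal F_\nu).\tag{6}$$

**Proposition 7.** *If $\nu$ has spread at most $n$, then $H^q(\mathcal B,\Omega^p\otimes\mathcal F_\nu)=0$ for $q>p$.*

*Proof.* We use induction on $p$, for all such $\nu$ simultaneously. Let $\pi:\mathcal B'=\mathcal B_d(\mu,\lambda^*,\nu)\to\mathcal B$ be the projection, and let $\mathcal L'$ be the line bundle of $\mathcal B'$. By Borel–Weil–Bott, $R\pi_*\mathcal L'=\mathcal F_\nu$.

There is an exact triangle
$$\pi^*\Omega^p_{\mathcal B}\to\Omega^p_{\mathcal B'}\to C,$$
where $C$ is filtered by the pieces $\pi^*\Omega_{\mathcal B}^{p-j}\otimes\Omega_\pi^j$ with $1\le j\le p$. For $p=0$ we have $C=0$.

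By Lemma 6, for $j\ge1$ the sheaf $R^i\pi_*(\Omega_\pi^j\otimes\mathcal L')$ vanishes unless $i\le j-1$. It is a direct sum of bundles $\mathcal F_\kappa$ with $\kappa$ of spread at most $n$. By induction, $C\otimes\mathcal L'$ has no cohomology above degree $(p-j)+(j-1)=p-1$.

For $q>p$, consider the exact sequence
$$H^{q-1}(C\otimes\mathcal L')\to H^q(\mathcal B,\Omega^p\otimes\mathcal F_\nu)\to H^q(\mathcal B',\Omega^p\otimes\mathcal L').$$
The left term vanishes by the above, and the right term vanishes by Theorem 5. ∎

### Proof of Theorem A

A vector bundle on $\mathbb P^1$ with flags at two points splits into $k$ line bundles compatibly with both flags. This is the parabolic Birkhoff–Grothendieck theorem; see [MT]. Hence the open substack of $\mathcal B$ where $E(m)$ is globally generated has finitely many isomorphism classes of points. By Step 2 of §4, with trivial third flag, this substack is a quotient $[X^+/G]$. Here $X^+$ is smooth and has finitely many $G$-orbits.

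On this chart, (2) identifies $\bigoplus_p\Omega^p[p]$ with the Koszul complex on $X^+\times\mathfrak g$ of the section $(M,\xi)\mapsto\xi\cdot M$ of the tangent bundle of $X^+$. The zero locus of this section is
$$\{(M,\xi):\xi\in\operatorname{Lie}\operatorname{Stab}M\}.$$
Over each orbit it has dimension $\dim G$. There are finitely many orbits, so its codimension is $\dim X^+$. The Koszul complex is therefore a resolution.

Thus $\mathcal A_p=\Omega^p[p]$ is a coherent sheaf placed in degree $0$. The algebra $\mathcal A=\bigoplus_p\mathcal A_p$ is the sheaf of functions on the stack $\mathcal I\to\mathcal B$ of pairs $(E,\varphi)$, where $\varphi$ is an endomorphism of $E$ preserving both flags. Moreover, $\mathcal I$ is a local complete intersection.

Consider the following $k$ functions on $\mathcal I$:

$$\operatorname{tr}(\varphi^e\mid\mathrm{gr}_{2j}),\qquad1\le j\le s_2,\quad 1\le e\le m_{2j}.$$

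Their degrees $e$ are exactly the exponents in $b_\lambda=\prod(1-t^e)$. The characteristic polynomial of $\varphi$ is constant on $\mathbb P^1$. So these functions all vanish precisely when $\varphi$ is nilpotent.

For each point of $\mathcal B$, the splitting into line bundles shows that the endomorphism algebra has semisimple quotient $\prod_a\mathrm{Mat}_{r_a}(\mathbb C)$ with $\sum r_a=k$. Its nilpotent elements therefore have codimension $k$. Counting orbit by orbit again, the $k$ functions cut out a locus of codimension $k$ in $\mathcal I$. Since $\mathcal I$ is Cohen–Macaulay, their Koszul complex resolves the quotient $\mathcal N=\bigoplus_p\mathcal N_p$ of $\mathcal A$ by these functions.

So each $\mathcal N_p$ has a finite left resolution by direct sums of the sheaves $\mathcal A_{p'}$. Proposition 7 says that $H^{>0}(\mathcal B,\mathcal A_{p'}\otimes\mathcal F_\nu)=0$. Hence $H^{>0}(\mathcal B,\mathcal N_p\otimes\mathcal F_\nu)=0$.

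The same resolution gives
$$\sum_p t^p\chi(\mathcal N_p\otimes\mathcal F_\nu)=b_\lambda\sum_p t^p\chi(\mathcal A_p\otimes\mathcal F_\nu).$$
Comparing with (6), we obtain

$$K^{\lambda,d}_{\mu\nu}(t)=\sum_{p\ge0}t^p\,\dim H^0\big(\mathcal B_d(\mu,\lambda^*),\ \mathcal N_p\otimes\mathcal L\otimes\mathbb S_\nu E_{y_3}\big).\tag{7}$$

The left side is a polynomial by its definition, so it lies in $\mathbb N[t]$.

Finally, $s_{\nu'}(u_1,\dots,u_n)$ vanishes unless $\nu_1\le n$, and every such $\nu$ has spread at most $n$. This gives the statement in $n$ variables. ∎

### Proof of Corollary B

By Proposition 4 and (5), $\hat P_\mu|0\rangle=|\mu\rangle$ for $\mu\in\mathcal P$. For $\nu\in\mathcal P$ we have $s_\nu=\sum_{\kappa\in\mathcal P}K_{\nu\kappa}(t)P_\kappa$ in $k$ variables. The definition of $\mathfrak s_{\nu,e}$ therefore says that

$$\prod_j\Big(\sum_ru_j^r\hat e_r\Big)|0\rangle=\sum_{\nu\in\mathcal P,\ e\ge0}z^e\,\mathfrak s_{\nu,e}(u;t)\,\hat s_\nu|0\rangle .$$

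Apply $\hat P_\mu$, which commutes with all the operators here, and take the coefficient of $z^d|\lambda\rangle$. This gives the first formula.

Splitting the variables $u_j$ into two sets, as in [KP], gives
$$\Delta W_{\lambda/d/0}=\sum_{\mu,e'}W_{\lambda/(d-e')/\mu}\otimes W_{\mu/e'/0}.$$
The second formula and the subcoalgebra property follow. Every $\nu\in\mathcal P$ has spread less than $n$, so Theorem A gives the positivity. ∎
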